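\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large \textbf{Entanglement constant beyond\\[2mm] rational conformal field theories}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
We determine the increase of the R\'enyi entanglement entropies caused by a local operator in every compact unitary 1+1 dimensional conformal field theory, without assuming rationality or a twist gap. Each family of the maximal chiral algebra has a dimension $d\in[1,\infty]$, which is read off from a single vacuum block. For every operator and every integer $n\geq2$, the increase converges to an explicit function of these dimensions and of the left-right Schmidt coefficients of the state. It equals $\log d$ for all members of a family that do not themselves entangle left and right movers. We also bound the growth of the entropies when $d$ is infinite. The upper bound shows that the growth rate predicted by the Virasoro vacuum block fails for heavy operators that couple to sufficiently light ones.
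\end{abstract}
\end{titlepage}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

A local operator acting on the vacuum of a two-dimensional conformal field theory (CFT) sends one wave packet to the left and one to the right. While one packet is inside an interval and the other is outside, the R\'enyi entropies of the interval differ from their vacuum values \cite{NNT}. The difference that remains when the packets are made narrow is a property of the operator, and one would like to know what it measures.

\medskip
In rational CFTs the answer is known. For a primary it is the logarithm of the quantum dimension \cite{He}. Caputa and Veliz-Osorio \cite{CV} proposed that this \emph{entanglement constant} is shared by the whole conformal family. They verified it for the second R\'enyi entropy up to level two and outlined a general argument, assuming a smooth behaviour of the four-point function. Chen, Guo, He and Wu \cite{Chen} treated general descendants and all integer R\'enyi indices in rational theories. They found an additional term when the descendant itself entangles left and right movers. Superpositions of families were studied in \cite{GHL}. These computations of the constant use a finite fusion matrix.

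\medskip
Less is known without rationality. The entropies grow logarithmically at large central charge \cite{CNT,KT}, and double logarithmically in certain irrational orbifolds \cite{CKTW}. At finite $c>1$, growth rates were obtained in \cite{Kusuki,KM} by keeping only the Virasoro vacuum block. The difficulty is that the entropies are given by a limit in which operators become null separated in two channels at the same rate. Infinitely many families are exchanged, and the limit cannot be taken term by term. The rigorous lightcone bootstrap \cite{PQR} establishes vacuum dominance only with a twist gap and a restriction on the two rates. For the related problem of two intervals, it was pointed out in \cite{ABGH} that the vacuum contribution gives only a bound.

\medskip
In this work we control this limit in any compact unitary CFT. Theorem \ref{thm:main} gives the entanglement constant of an arbitrary local operator for all integer $n\geq 2$, and decides when it is finite. The main step is to prove that the left-moving and right-moving null limits commute. Taken in one order, they do not see which left descendant was chosen, and taken in the other order they do not see the right one. This is why the constant belongs to the family. Theorem \ref{thm:growth} bounds the growth when the constant is infinite, and shows that the rate is in general not the one of the vacuum block.

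\medskip
Section 2 sets up the replica computation and states the main result. Section 3 applies it to examples, and section 4 proves it. Section 5 deals with logarithmic growth, and section 6 lists what remains open. A uniform bound on correlators is proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Replica trick and the entanglement constant}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the setup of \cite{He,CV}. The subsystem is $A=[0,L]$ and the normalized state is
\be
|\Psi\ra=\mathcal N\,e^{-iHt}e^{-\ep H}\,V(-l)|0\ra,\qquad V=\sum_k\ep^{\Delta_k}V_k\neq0,\qquad l>0 .\label{state}
\ee
The sum is finite, and $V_k$ is any local operator of dimension $\Delta_k$. The powers of $\ep$ keep all terms equally important. The ket inserts $V$ at
\be
w=t-l-i\ep,\qquad \bar w=-t-l+i\ep,\label{points}
\ee
and the bra inserts $V^\dagger$ at the point with $\ep\to-\ep$. For integer $n\geq2$, the increase of the R\'enyi entropy over its vacuum value is defined by
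\be
e^{(1-n)\Delta S^{(n)}_A}=\frac{\la VV^\dagger\cdots VV^\dagger\ra_{\Sigma_n}}{\la VV^\dagger\ra^n_{\Sigma_1}},\label{replica}
\ee
where $\Sigma_n$ is the $n$-sheeted cover branched at the ends of $A$, with one pair of operators on each sheet. For $t$ outside $[l,l+L]$ the limit $\ep\to0$ is an ordinary OPE limit and $\Delta S^{(n)}_A\to0$. From now on we fix $l<t<l+L$.

\subsection{Families and their dimensions}

By a \emph{compact unitary CFT} we mean a theory with the following standard properties (see \cite{LM} for the relation between the Euclidean and Lorentzian pictures).
\begin{enumerate}
\item The Hilbert space $\HH$ carries two commuting unitary Virasoro representations. The vacuum is unique and spins are integers. The spectrum of $L_0+\bar L_0$ is discrete with finite multiplicities, and its eigenvectors correspond to the local operators.
\item Euclidean correlators are conformally covariant, permutation symmetric, and given by convergent radial quantization.
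\item Their continuations to the Lorentzian cylinder obey the Wightman axioms, with covariance under the left and right M\"obius groups.
\end{enumerate}

Let $\A$ be the algebra of all operators with $\bar h=0$, and $\bar\A$ that of all operators with $h=0$. By unitarity $\HH$ is an orthogonal sum of irreducible modules of $\A\otimes\bar\A$, and each of these is a tensor product \cite{FHL}:
\be
\HH=\bigoplus_\alpha\LL_\alpha\otimes\RR_\alpha .\label{families}
\ee
We call the summands \emph{families}. Isomorphic summands get different labels. Every local operator is a finite sum of derivatives of \emph{product quasi-primaries} $X=\xi\otimes\eta$, where $\xi\in\LL_\alpha$ and $\eta\in\RR_\alpha$ are quasi-primary.

\medskip
Let $X$ be a product quasi-primary of unit norm and weights $(h,\bar h)$ in the family $\alpha$. The vacuum block of $\A$ in its four-point function is
\be
\F(z)=\sum_{p:\ \bar h_p=0}\big|\la p|X(1,1)|X^\dagger\ra\big|^2\,z^{h_p-2h},
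\ee
where $p$ runs over an orthonormal basis of eigenstates of $L_0$ and $\bar L_0$. The block $\bar\F(\bar z)$ of $\bar\A$ is defined in the same way. We define the \emph{dimension} of the family by
\be
\frac1{d_\alpha}=\lim_{z\to1}\,(1-z)^{2h}\,\F(z).\label{defd}
\ee

Finally, let $\Psi_\alpha$ be the component of the state \eqref{state} in the family $\alpha$, and put
\be
\rho_\alpha=\Tr_{\RR_\alpha}|\Psi_\alpha\ra\la\Psi_\alpha|,\qquad \sum_\alpha\Tr\rho_\alpha=1 .
\ee
These matrices have finite rank and only finitely many are nonzero. Their eigenvalues do not depend on $t$, $l$ or $\ep$, because translations and dilatations act as products of left and right unitaries.

\subsection{The result}

\begin{theorem}\label{thm:main}
In every compact unitary CFT the following holds.

(a) The limit \eqref{defd} exists and does not depend on the choice of $X$ in the family. It is unchanged if $h,\F$ are replaced by $\bar h,\bar\F$, and $1\leq d_\alpha\leq\infty$. If $\LL_\alpha\cong\LL_\beta$ or $\RR_\alpha\cong\RR_\beta$ for some $\beta\neq\alpha$, then $d_\alpha=\infty$.

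(b) For every $V$, every integer $n\geq2$ and $l<t<l+L$,
\be
\boxed{\ \lim_{\ep\to0}\Delta S^{(n)}_A=\frac1{1-n}\log\sum_\alpha d_\alpha^{\,1-n}\,\Tr\rho_\alpha^{\,n}\ }\label{main}
\ee
where the right side is $+\infty$ if the sum vanishes.
\end{theorem}

In particular, let $\Op$ be a product vector of definite weights in the family $\alpha$. Every nonzero descendant $L_{-m_1}\cdots L_{-m_j}\bar L_{-\bar m_1}\cdots\bar L_{-\bar m_k}\Op$ creates a left-right product state, so its entanglement constant is $\log d_\alpha$ for all $n$. For a general $V$, the entropies stay bounded exactly when $V$ has a component in a family of finite dimension.

\medskip
The last statement of (a) says that a module of finite dimension occurs only once, with a unique partner of the same dimension. For rational theories this pairing is due to Moore and Seiberg \cite{MS}; see also \cite{Rehren}. It also shows that \eqref{main} does not depend on the choice of the decomposition \eqref{families}.

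%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Rational theories}

In a rational CFT the limit \eqref{defd} is the element $F_{00}$ of the fusion matrix, so $d_\alpha$ is the quantum dimension \cite{MS,He}. Then \eqref{main} reduces to the results of \cite{He,CV,Chen,GHL}. The additional term of \cite{Chen} is the R\'enyi entropy of $\rho_\alpha$.

\subsection{An irrational orbifold}

Take the orbifold $S^1/\mathbb Z_2$ at a radius whose square is irrational in units of the self-dual radius. Here $\A$ is the even part of the $U(1)$ current algebra. For the operator $\sqrt2\cos p\phi$, the free field four-point function gives
\be
\F(z)=\tfrac12\,z^{-2h}\left[(1-z)^{-2h}+(1-z)^{2h}\right],\qquad d=2 .
\ee
So all its product descendants have the constant $\log2$.

\medskip
The twist fields at the two fixed points generate two different families. Their left modules are isomorphic, since both are the even part of the Fock space of half-integer modes. Theorem \ref{thm:main}(a) gives $d=\infty$ without any computation. Hence all integer R\'enyi entropies diverge, for every descendant and every superposition of twist fields. This agrees with the divergence found for twist primaries of irrational cyclic orbifolds in \cite{CKTW}.

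\subsection{Theories with only Virasoro symmetry}\label{sec:vir}

Suppose $\A$ is the Virasoro algebra with $c=1+6Q^2>1$, and consider a primary with $h=a(Q-a)>0$. The crossed-channel behaviour of the vacuum block was obtained from the fusion kernel in \cite{Kusuki,CGMP}. It implies that, as $z\to1$,
\be
(1-z)^{2h}\F(z)=O\big((1-z)^{\gamma}\big),\qquad
\gamma=\begin{cases}2a(Q-2a)& h<\frac{c-1}{32}\quad(0<a<\frac Q4),\\[1mm] \frac{c-1}{24}& h\geq\frac{c-1}{32}.\end{cases}\label{gamma}
\ee
Since $\gamma>0$, we have $d=\infty$. The entropies therefore diverge for the primary and for all its descendants. This conclusion needs neither a twist gap nor dominance of the vacuum block.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General derivation}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We first identify $\ep\to0$ with a null polygon limit, of the kind studied for gauge theories in \cite{AEKMS}. We then show that the sides of the polygon can be made null in any order, and use this freedom to remove its corners two at a time. Below, $f\asymp g$ means that $f/g$ is bounded above and below by positive constants.

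\subsection{Null polygons}

For a quasi-primary $X$ on the plane, set $z=e^{-iu}$, $\bar z=e^{iv}$ and
\be
X(u,v)=\Big(\frac{dz}{du}\Big)^h\Big(\frac{d\bar z}{dv}\Big)^{\bar h}X(z,\bar z).
\ee
We take $u$ and $v$ real and independent, and write $u_{ij}=u_i-u_j$ and $[a]=2\sin(a/2)$. A configuration is \emph{ordered} if
\be
u_1<\dots<u_N<u_1+2\pi,\qquad v_1<\dots<v_N<v_1+2\pi .
\ee
These are mutually spacelike points on the Lorentzian cylinder. The correlator
\be
G=\la X_1(u_1,v_1)\cdots X_N(u_N,v_N)\ra
\ee
is therefore a Wightman function, up to a constant phase. It is cyclically symmetric and covariant under independent M\"obius maps of the two circles. Two-point functions are $\la XY^\dagger\ra=\la Y,X\ra\,[u_{21}]^{-2h}[v_{21}]^{-2\bar h}$.

\medskip
We will use reflection positivity in the following form. Operators at ordered points with $0<u_i,v_i<\pi$ create a vector $\Phi=X_1\cdots X_k|0\ra\in\HH$. The product $\la\Phi',\Phi\ra$ is the correlator in which the operators of $\Phi'$ are conjugated and moved to $(-u_i,-v_i)$. Indeed, in the coordinates $a=\tan\frac u2$, $b=\tan\frac v2$ the vector is a multiple of $e^{-a_1P-b_1\bar P}X_1e^{-a_{21}P-b_{21}\bar P}X_2\cdots|0\ra$, which exists because the lightcone momenta $P,\bar P$ are positive.

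\medskip
To bring \eqref{replica} to this form, write
\be
\frac w{w-L}=\lambda e^{i\theta},\qquad\frac{\bar w}{\bar w-L}=\bar\lambda e^{-i\bar\theta}
\ee
at the point \eqref{points}. Here $\lambda,\bar\lambda>0$ and $0<\theta,\bar\theta<\pi$ at all times. We use the uniformization map, rescaled separately in each chirality:
\be
u=\frac in\log\frac{w}{\lambda(w-L)},\qquad v=-\frac in\log\frac{\bar w}{\bar\lambda(\bar w-L)} .\label{map}
\ee
On the $k$-th sheet it places $V$ (upper sign) and $V^\dagger$ (lower sign) at
\be
u=\frac{2\pi k\mp\theta}n,\qquad v=\frac{2\pi k\mp\bar\theta}n .\label{polygon}
\ee
This configuration is ordered, and as $\ep\to0$
\be
\pi-\theta\simeq\frac{L\ep}{(t-l)(L+l-t)},\qquad\bar\theta\simeq\frac{L\ep}{(t+l)(L+l+t)} .\label{angles}
\ee
Thus each $V^\dagger$ approaches the preceding $V$ in the coordinate $v$, and the following $V$ in the coordinate $u$. The $2n$ points tend to the corners of a null polygon.

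\medskip
The next bound, proved in the appendix, controls all such configurations.

\begin{lemma}\label{lem:bound}
Let $q_i$ be the distance on the circle from $u_i$ to the nearest other $u_j$, and define $\bar q_i$ in the same way from the $v_j$. In every ordered configuration,
\be
\Big|\prod_i\partial_{u_i}^{m_i}\partial_{v_i}^{\bar m_i}\,G\Big|\leq C\prod_iq_i^{-h_i-m_i}\,\bar q_i^{\,-\bar h_i-\bar m_i},
\ee
where $C$ depends only on the operators and on the orders $m_i,\bar m_i$.
\end{lemma}

\subsection{The four-point function}

For quasi-primaries $X,Y$ of unit norm and $0<x,y<1$, define on the plane
\be
K_{XY}(x,y)=x^{2h_X}y^{\bar h_X+\bar h_Y}\la Y|X^\dagger(1,1)\,X(1-x,y)|Y\ra,\qquad K_X=K_{XX^\dagger}.
\ee
The double lightcone limit is $x,y\to0$. Monotonicity in one channel is a standard tool for this limit \cite{PQR}. With the normalization above it holds in both channels at once.

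\begin{lemma}\label{lem:four}
$K_{XY}$ extends continuously to $[0,1)^2$, and $K_X$ is nondecreasing in each variable.
\end{lemma}

\begin{proof}
Put $b_p=\la p|X(1,1)|X^\dagger\ra$ and $c_p=\la p|Y^\dagger(1,1)|Y\ra$. Radial quantization in the two channels gives
\begin{align}
K_{XY}&=x^{2h_X}\sum_p\big|\la p|X(1,1)|Y\ra\big|^2(1-x)^{h_p-h_X-h_Y}\,y^{\bar h_p}\label{direct}\\
&=y^{\bar h_X+\bar h_Y}\sum_pc_p^*\,b_p\,x^{h_p}(1-y)^{\bar h_p-2\bar h_X}.\label{crossed}
\end{align}
The first series is continuous down to $y=0$ for $x>0$, and the second down to $x=0$ for $y>0$. Only the corner $x=y=0$ remains.

For $Y=X^\dagger$ we have $c_p=b_p$. Then \eqref{direct} is nondecreasing in $y$ and \eqref{crossed} is nondecreasing in $x$. A nonnegative function with both properties tends to its infimum at the corner, along any path. So $K_X$ is continuous.

In general, write $DK=K(x,y)-K(0,y)$. The Cauchy--Schwarz inequality applied to the terms of \eqref{crossed} with $h_p>0$ gives
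\be
|DK_{XY}|^2\leq(1-y)^{2\bar h_Y-2\bar h_X}\,DK_X\;DK_{Y^\dagger}.
\ee
By the previous case, the right side tends to zero as $x\to0$, uniformly for $0<y\leq\frac12$. The continuous functions $K_{XY}(x,\cdot)$ therefore converge uniformly on $[0,\frac12]$, which gives continuity at the corner.
\end{proof}

\subsection{Exchanging the limits}

Fix $N\geq4$ quasi-primaries. Declare some pairs of cyclically adjacent points to be \emph{$u$-links} and some to be \emph{$v$-links}. No pair may be both, and no point may lie in two links of the same kind. A $u$-link $e=(i,j)$ has length $r_e=|[u_{ij}]|$ and weight $h_e=h_i+h_j$. For a $v$-link we use $v$ and $\bar h$ instead. The remaining coordinates are the link centres and the unlinked $u_i,v_i$. We keep them distinct and in a compact set, and define
\be
\Pi=G\prod_er_e^{\,h_e}.
\ee

\begin{lemma}\label{lem:links}
As all $r_e\to0$, $\Pi$ converges uniformly in the remaining coordinates. The limit can be computed by shrinking the links one at a time, in any order. Shrinking a $v$-link first amounts to keeping only $\A$ in the OPE of its two operators. For a $u$-link one keeps only $\bar\A$.
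\end{lemma}

\begin{proof}
Consider a $v$-link $e=(1,2)$ and normalize $X_1,X_2$. Cut the $u$-circle at the midpoints of the gaps $(N,1)$ and $(2,3)$. These gaps are not $v$-links, so we can cut the $v$-circle inside them at points that are independent of $r_e$ and stay away from all the $v_i$. The four resulting arcs have lengths bounded below. Hence M\"obius maps of bounded distortion send the cuts to $0$ and $\pi$, with the points $1,2$ in between. Up to bounded Jacobians,
\be
G=\la\Phi_{\rm rest},\Phi\ra,\qquad\Phi=X_1X_2|0\ra .
\ee

The squared norm of $\Phi_{\rm rest}$ is a correlator of the points $3,\dots,N$ and their mirror images. Its nearest neighbour distances are comparable to the original ones. By Lemma \ref{lem:bound}, $\|\Phi_{\rm rest}\|$ is bounded once it is multiplied by the powers of the link lengths that belong to these points.

Let $E$ project on the states with $\bar L_0=0$. The three-point function of $X_1,X_2$ with a holomorphic operator vanishes unless $\bar h_1=\bar h_2$, and then it depends on $v_1,v_2$ only through $[v_{21}]^{-2\bar h_1}$. So the contribution $\Pi_e$ of $E\Phi$ to $\Pi$ is independent of $r_e$. The rest of $\Phi$ has the norm
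\be
\|(1-E)\Phi\|^2=\frac{(1-y)^{2\bar h_1}\big(K_{X_1X_2}(x,y)-K_{X_1X_2}(x,0)\big)}{y^{\bar h_1+\bar h_2}\prod_{i=1,2}[2u_i]^{2h_i}[2v_i]^{2\bar h_i}},\label{norm}
\ee
where, in the new frame,
\be
x=\frac{[2u_1][2u_2]}{[u_1+u_2]^2}=1-\frac{[u_{21}]^2}{[u_1+u_2]^2},\qquad y=\frac{[v_{21}]^2}{[v_1+v_2]^2}.
\ee
Here $y\asymp r_e^2$ and $[2v_i]\asymp1$. The factor $[2u_i]$ is comparable to the length of the $u$-link containing $i$, or to $1$ if there is none. The denominator of \eqref{norm} thus cancels the remaining factors in $\Pi$, and
\be
|\Pi-\Pi_e|\leq C\,\big(K_{X_1X_2}(x,y)-K_{X_1X_2}(x,0)\big)^{1/2}.\label{linkbound}
\ee
Since $(1,2)$ is not a $u$-link, $x$ stays away from $1$. By Lemma \ref{lem:four}, the right side tends to zero with $r_e$, uniformly in all other variables, including the other link lengths. The same holds for $u$-links, with left and right exchanged. This uniform Cauchy criterion in each $r_e$ gives the joint limit and its equality with every iterated limit.
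\end{proof}

\subsection{Removing a zigzag}

The following identity is the analogue of the conjugate equation that defines the dimension of an object in a tensor category \cite{LR}.

\begin{lemma}\label{lem:zigzag}
Each family has a constant $\kappa_\alpha$ with the following property. Let $X_i=\xi_i\otimes\eta_i$ be product quasi-primaries in the families $\alpha_i$, placed at ordered points in $0<u,v<\pi$. As $v_{21},u_{32}\to0$,
\begin{multline}
[v_{21}]^{\bar h_1+\bar h_2}[u_{32}]^{h_2+h_3}\,X_1X_2^\dagger X_3|0\ra\\
\longrightarrow\ \kappa_{\alpha_1}\delta_{\alpha_1\alpha_2}\delta_{\alpha_2\alpha_3}\la\eta_2,\eta_1\ra\la\xi_2,\xi_3\ra\,(\xi_1\otimes\eta_3)(u_1,v_3)|0\ra\label{zigzag}
\end{multline}
weakly in $\HH$. Moreover, $\kappa_\alpha=0$ if $\LL_\alpha$ or $\RR_\alpha$ occurs in another family.
\end{lemma}

\begin{proof}
The vectors on the left are bounded by Lemma \ref{lem:bound}. Single product quasi-primaries at varying points create a total set of vectors. It is therefore enough to find the limit of $\Pi$ for $\la X_0^\dagger X_1X_2^\dagger X_3\ra$, with the $v$-link $(1,2)$ and the $u$-link $(2,3)$.

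Shrink the $v$-link first, so that only $\A$ is exchanged between the pairs $(1,2)$ and $(3,0)$. For a quasi-primary $J\in\A$, the three-point function $\la JX_1X_2^\dagger\ra$ is fixed by
\be
\la X_2|J(1)|X_1\ra=\delta_{\alpha_1\alpha_2}\la\eta_2,\eta_1\ra\,\la\xi_2|J(1)|\xi_1\ra,\label{three}
\ee
and similarly for the other pair. The limit thus has the form
\be
\delta_{\alpha_1\alpha_2}\delta_{\alpha_3\alpha_0}\,\la\eta_2,\eta_1\ra\la\eta_0,\eta_3\ra\,[v_{30}]^{-2\bar h_3}\;\Lambda(\xi;u).\label{first}
\ee
The function $\Lambda$ depends only on the left modules, the vectors $\xi_i$ and the $u$-coordinates. Shrinking the $u$-link first gives instead
\be
\delta_{\alpha_2\alpha_3}\delta_{\alpha_0\alpha_1}\,\la\xi_2,\xi_3\ra\la\xi_0,\xi_1\ra\,[u_{10}]^{-2h_1}\;\bar\Lambda(\eta;v),\label{second}
\ee
where $\bar\Lambda$ depends only on the right-moving data.

By Lemma \ref{lem:links} the two expressions are equal. So they vanish unless all four families are the same family $\alpha$. In that case left and right data can be varied independently, and separation of variables gives
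\be
\Lambda=\kappa_\alpha\la\xi_2,\xi_3\ra\la\xi_0,\xi_1\ra[u_{10}]^{-2h_1}\label{Lambda}
\ee
with $\kappa_\alpha$ independent of all vectors and positions. Then \eqref{first} is the overlap of the right side of \eqref{zigzag} with $X_0$, as required.

If $\LL_\alpha\cong\LL_\beta$ with $\beta\neq\alpha$, choose $\alpha_1=\alpha_2=\alpha$ and $\alpha_3=\alpha_0=\beta$. After a unitary identification of the two modules, $\Lambda$ is still given by \eqref{Lambda}, while \eqref{second} vanishes. Hence $\kappa_\alpha=0$. The argument for $\RR_\alpha$ is the same.
\end{proof}

Now consider the polygon $\la X_1X_2^\dagger\cdots X_{2n-1}X_{2n}^\dagger\ra$ of product quasi-primaries, with $v$-links $(2k-1,2k)$ and $u$-links $(2k,2k+1)$, indices modulo $2n$. We claim that
\be
\Pi\ \longrightarrow\ \kappa_\alpha^{\,n-1}\prod_{k=1}^n\la\eta_{2k},\eta_{2k-1}\ra\la\xi_{2k},\xi_{2k+1}\ra\label{polylimit}
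\ee
if all operators lie in one family $\alpha$, and that $\Pi\to0$ otherwise. For $n=1$ this is the two-point function. For $n\geq2$, Lemma \ref{lem:links} lets us shrink the links $(1,2)$ and $(2,3)$ first. The other operators then create a fixed vector, so \eqref{zigzag} applies. It replaces the first three operators by $\xi_1\otimes\eta_3$ at $(u_1,v_3)$. What is left is a polygon of the same type with $2n-2$ corners, and \eqref{polylimit} follows by induction.

\medskip
We can now prove part (a) of Theorem \ref{thm:main}. For $n=2$ and all $X_i$ equal to a product quasi-primary $X$ of unit norm, $\Pi$ is $K_X$ evaluated at the cross-ratios. Hence $\kappa_\alpha=K_X(0,0)\geq0$. From \eqref{direct} and \eqref{crossed},
\be
K_X(x,0)=x^{2h}\F(1-x),\qquad K_X(0,y)=y^{2\bar h}\bar\F(1-y).
\ee
By Lemma \ref{lem:four}, both tend to $\kappa_\alpha$, so $\kappa_\alpha=1/d_\alpha$. It remains to show that $\kappa_\alpha\leq1$. Keep only the vacuum family in the positive sum \eqref{direct}. Its contribution factorizes, because $X$ is a product vector, so
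\be
K_X(x,y)\geq x^{2h}\F(1-x)\;y^{2\bar h}\bar\F(y).
\ee
Letting $x\to0$ gives $\bar\F(1-y)\geq\kappa_\alpha\bar\F(y)$, and $y=\frac12$ gives $\kappa_\alpha\leq1$.

\subsection{Descendants and the entropies}

First we extend \eqref{polylimit} to derivatives. Write the coordinates of the two ends of each link as a fixed value plus $\ep$ times a rescaled variable. By \eqref{polylimit}, the function $\ep^{\sum_i\Delta_i}G$ converges locally uniformly in the rescaled variables. Its limit is $\kappa_\alpha^{n-1}$ times a product of chiral two-point functions, one for each link. Lemma \ref{lem:bound} bounds all derivatives of this function uniformly in $\ep$. By the Arzel\`a--Ascoli theorem the derivatives converge as well.

\medskip
On $\Sigma_n$ use the local coordinates $s=-iw$ and $\bar s=i\bar w$, whose real direction is Euclidean time. Expand $V$ in terms $\ep^{h+\bar h+m+\bar m}\,\partial_s^m\partial_{\bar s}^{\bar m}X$, with $X=\xi\otimes\eta$ a product quasi-primary. Under the map \eqref{map},
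\be
\partial_s^m\partial_{\bar s}^{\bar m}X\ \to\ j^{\,h+m}\,\bar\jmath^{\,\bar h+\bar m}\,\partial_u^m\partial_v^{\bar m}X(u,v)+\dots,\label{transf}
\ee
\be
j=\frac{du}{ds}=-\frac{L}{n\,w(L-w)},\qquad\bar\jmath=\frac{dv}{d\bar s}=-\frac{L}{n\,\bar w(L-\bar w)} .
\ee
The dots stand for finitely many operators whose dimension is lower by at least one \cite{Gaberdiel}. Their coefficients are bounded, since $w$ and $\bar w$ stay away from $0$ and $L$. All $q_i,\bar q_i$ are of order $\ep$, so Lemma \ref{lem:bound} shows that these terms contribute $O(\ep)$ to \eqref{replica}.

\medskip
Consider a $u$-link. Its ends are $V$ at a point $s$ and $V^\dagger$ at the point $s'=s+2\ep$ on the adjacent sheet. The values of $j^h$ at the two ends are complex conjugates, and \eqref{polylimit} pairs only quasi-primaries of equal $h$. The phases therefore cancel. Moreover $j\to-|j|$, and the coordinate $u$ of $V$ exceeds that of $V^\dagger$ by $|j|(s'-s)$ to leading order. The Jacobians thus turn the two-point function along the link into
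\be
\la\xi',\xi\ra\;\partial_s^m(-\partial_{s'})^{m'}(s'-s)^{-2h}\Big|_{s'-s=2\ep}.
\ee
This is the left-moving factor of the two-point function on $\Sigma_1$. In other words, it is the inner product in $\LL_\alpha$ of the left factors of the two states. On a $v$-link, $\bar\jmath\to|\bar\jmath|$, and we obtain the inner product of the right factors in the same way.

\medskip
Write $\Psi_\alpha=\sum_k\psi_k\otimes\tilde\psi_k$ according to the expansion of $V$. The limit of \eqref{replica} is then
\be
\sum_\alpha\kappa_\alpha^{\,n-1}\sum_{k_1,\dots,k_{2n}}\ \prod_{i=1}^n\la\tilde\psi_{k_{2i}},\tilde\psi_{k_{2i-1}}\ra\la\psi_{k_{2i}},\psi_{k_{2i+1}}\ra=\sum_\alpha d_\alpha^{\,1-n}\,\Tr\rho_\alpha^{\,n}.
\ee
This completes the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic growth}
%%%%%%%%%%%%%%%%%%%%%%%%%%

When the constant is infinite, we can bound how fast the entropies diverge.

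\begin{theorem}\label{thm:growth}
Let $V=\Op$ be a Virasoro primary of weights $(h,\bar h)$ in a compact unitary CFT, and let $n\geq2$ be an integer.

(a) If $\chi_1,\chi_2$ are quasi-primaries of weights $(h_1,\bar h_1)$, $(h_2,\bar h_2)$ with $\la\chi_1\Op\chi_2\ra\neq0$, then
\be
\Delta S^{(n)}_A\leq\frac{2n}{n-1}\,(\bar h_1+h_2)\,\log\frac1\ep+O(1).\label{upper}
\ee

(b) Suppose that $\A$ is the Virasoro algebra with $c>1$, that $h>0$, and that all nonzero eigenvalues of $\bar L_0$ are at least $\tau>0$. Then, with $\gamma$ as in \eqref{gamma},
\be
\Delta S^{(n)}_A\geq\frac{\min(\gamma,\tau)}{n-1}\,\log\frac1\ep-O(1).\label{lower}
\ee
\end{theorem}

\begin{proof}
For a primary of unit norm there are no extra terms in \eqref{transf}. Since $2\ep|j|=\frac2n\sin\theta$ and $2\ep|\bar\jmath|=\frac2n\sin\bar\theta$, we have exactly
\be
e^{(1-n)\Delta S^{(n)}_A}=\Big(\frac{2\sin\theta}n\Big)^{2nh}\Big(\frac{2\sin\bar\theta}n\Big)^{2n\bar h}G,\label{exact}
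\ee
with $G$ evaluated at \eqref{polygon}.

(a) Divide both circles into $2n$ equal arcs, and call the product of the $k$-th $u$-arc and the $k$-th $v$-arc the $k$-th slot. Let $F(a_1,\dots,a_{2n})$ be the correlator with the insertion $a_k$ translated into the $k$-th slot. Let $\vartheta$ conjugate an insertion and reflect it about the centre of its slot. Then $F$ is cyclic, and $F(a_1,\dots,a_n,\vartheta b_n,\dots,\vartheta b_1)$ is a positive semidefinite form by reflection positivity. For a multilinear functional with these two properties, the chessboard estimate \cite{FILS} states that
\be
|F(a_1,\dots,a_{2n})|\leq\prod_k\|a_k\|,\qquad\|a\|^{2n}=F(a,\vartheta a,\dots,a,\vartheta a).\label{chess}
\ee

Put $q=(\pi-\theta)/n$ and $\bar q=\bar\theta/n$. Insert $\Op$ at distance $q$ from the lower $u$-edge of its slot and at distance $\bar q$ from the upper $v$-edge. Then $\|\Op\|^{2n}=G$. In the preceding slot insert $\chi_1$, with $u$ at distance $q$ from the common edge and $v$ at the centre. In the following slot insert $\chi_2$, with $v$ at distance $\bar q$ from the common edge and $u$ at the centre. Fill the other slots with the identity, which has norm one.

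The left side of \eqref{chess} is now a three-point function, and Lemma \ref{lem:bound} bounds the norms of $\chi_1,\chi_2$:
\be
|F|\asymp q^{-(h+h_1-h_2)}\,\bar q^{\,-(\bar h+\bar h_2-\bar h_1)},\qquad\|\chi_1\|\leq Cq^{-h_1},\qquad\|\chi_2\|\leq C\bar q^{\,-\bar h_2}.
\ee
Therefore $q^h\bar q^{\bar h}\|\Op\|\geq C'q^{h_2}\bar q^{\bar h_1}$ with $C'>0$. Together with \eqref{exact} and \eqref{angles}, this is \eqref{upper}.

(b) The right side of \eqref{exact} is comparable to $\Pi$. Repeat the argument for \eqref{linkbound} with $\Phi$ in place of $(1-E)\Phi$. It gives $\Pi\leq CK_\Op(x,y)^{1/2}$, where now $x\asymp y\asymp\ep^2$. For $x,y\leq\frac12$, the positive series \eqref{direct} and monotonicity imply
\be
K_\Op(x,y)\leq K_\Op(x,0)+(2y)^\tau K_\Op(\tfrac12,\tfrac12).
\ee
The first term is $O(x^\gamma)$ by \eqref{gamma}. Hence $\Pi\leq C\ep^{\min(\gamma,\tau)}$.
\end{proof}

These estimates depend only on $\theta$ and $\bar\theta$. For a half line at late times $\pi-\theta\simeq\bar\theta\simeq\ep/t$, so they hold with $\log(t/\ep)$ in place of $\log(1/\ep)$.

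\medskip
One can always take one of the $\chi_i$ to be $\Op^\dagger$ and the other to be the identity. The coefficient in \eqref{upper} is then $2n\min(h,\bar h)/(n-1)$, which is the rate found for light scalars at large $c$ \cite{CNT}. So the growth is never faster than logarithmic, and under the assumptions of (b) it is of logarithmic order.

\medskip
For a heavy operator, other choices are stronger. The vacuum block predicts $\Delta S_A^{(2)}\simeq\frac{c-1}{12}\log(t/\ep)$ for every scalar primary with $h>\frac{c-1}{32}$ \cite{Kusuki,KM}. If $\Op$ appears in the OPE of a scalar $\chi$ with itself, \eqref{upper} gives
\be
\Delta S^{(2)}_A\leq4\Delta_\chi\log\frac t\ep+O(1).
\ee
The prediction therefore fails at fixed $c$ whenever such a $\chi$ has $\Delta_\chi<\frac{c-1}{48}$, however small the OPE coefficient is. The logarithm of that coefficient enters the $O(1)$ term, so there need be no conflict with computations that take $c\to\infty$ first.

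%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the entanglement constant exists, as a number in $[0,\infty]$, for every local operator in every compact unitary two-dimensional CFT. It is given by \eqref{main}, and rationality plays no role in its form. The vacuum block of the maximal chiral algebra determines the constant exactly. When the constant is infinite, that block need not determine the rate of divergence.

\medskip
Our proof covers integer $n\geq2$. If all the relevant $d_\alpha$ are finite, continuing \eqref{main} to $n=1$ gives
\be
\sum_\alpha\big(\Tr\rho_\alpha\,\log d_\alpha-\Tr\,\rho_\alpha\log\rho_\alpha\big).
\ee
We have not shown that this continuation commutes with $\ep\to0$, so we make no claim about the von Neumann entropy. The exact growth rate between the bounds of Theorem \ref{thm:growth} also remains open.

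\medskip
The zigzag identity \eqref{zigzag} suggests that $d_\alpha^2$ is a Jones index, and that $d_\alpha$ is the expectation value of a topological line of the kind conjectured in \cite{CL} to factorize local operators. If so, Jones' theorem \cite{Jones} would restrict the constants $\log d_\alpha$ below $\log2$ to the values $\log(2\cos\frac\pi k)$ in every compact unitary CFT. A direct proof would require extending Lemma \ref{lem:links} to nested links.

\begin{appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform bound at spacelike points}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Lemma \ref{lem:bound}. Fix an ordered configuration $(u_i,v_i)$. Let $D=(-1,1)^2$ be a reference diamond in Minkowski space, with lightcone coordinates $(\sigma,\bar\sigma)$. Define M\"obius maps $u=g_i(\sigma)$ and $v=\bar g_i(\bar\sigma)$ by
\be
\tan\frac{u-u_i}2=\sigma\tan\frac{q_i}4,\qquad\tan\frac{v-v_i}2=\bar\sigma\tan\frac{\bar q_i}4 .\label{gi}
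\ee
They send $D$ to the diamond $|u-u_i|<q_i/2$, $|v-v_i|<\bar q_i/2$. These $N$ diamonds are mutually spacelike. Let $U_i$ be the corresponding unitaries. Up to a constant phase,
\be
\Gamma\equiv\Big\la\prod_iU_iX_i(\sigma_i,\bar\sigma_i)U_i^{-1}\Big\ra=G\;\prod_ig_i'(\sigma_i)^{h_i}\,\bar g_i'(\bar\sigma_i)^{\bar h_i},
\ee
with $G$ evaluated at the image points. By \eqref{gi}, $g_i'=2\tan\frac{q_i}4\cos^2\frac{u-u_i}2\asymp q_i$, and each derivative with respect to $u$ costs at most a factor $C/q_i$. The same holds for $v$. So it suffices to bound the derivatives of $\Gamma$ at the origin by constants that do not depend on the $U_i$.

\medskip
Choose a smooth cutoff $f$ supported in $D$ and equal to one near the origin. For $k_i\in\mathbb R^2$ define the smeared fields
\be
A_i=U_i\int d\sigma\,d\bar\sigma\;f(\sigma,\bar\sigma)\,e^{ik_i\cdot(\sigma,\bar\sigma)}X_i(\sigma,\bar\sigma)\;U_i^{-1}.
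\ee
The Fourier transform of $\Gamma\prod_if(\sigma_i,\bar\sigma_i)$ is $\la A_1\cdots A_N\ra$. By locality, $A_i$ and $A_i^\dagger$ commute with $A_j$ and $A_j^\dagger$ for $i\neq j$. We need two estimates.

\medskip
First, put $B_j=A_j^\dagger A_j$. Commutativity and repeated use of the Cauchy--Schwarz inequality give
\be
\big\|A_1\cdots A_m|0\ra\big\|^2=\la B_1\cdots B_m\ra\leq\prod_{j=1}^m\big\la B_j^{\,2^j}\big\ra^{2^{-j}}.\label{holder}
\ee
Each factor on the right involves a single diamond, so $U_j$ drops out by invariance of the vacuum. By temperedness that factor is bounded by a polynomial in $|k_j|$. The same bound holds for any subset of the $A_j$, and for their adjoints.

\medskip
Second, the spectral measure of a two-point function is tempered and supported in a closed quadrant of lightcone momenta. Hence $\|A_i|0\ra\|$ is rapidly decreasing when $k_i$ lies at distance at least $|k_i|/\sqrt2$ from a certain quadrant. The norm $\|A_i^\dagger|0\ra\|$ has the same property for the opposite quadrant. Every $k_i$ is at least that far from one of two opposite quadrants. Therefore, for every $M$,
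\be
\min\big(\|A_i|0\ra\|,\|A_i^\dagger|0\ra\|\big)\leq C_M(1+|k_i|)^{-M},\label{decay}
\ee
again independently of $U_i$.

\medskip
Now choose the index $i$ with the largest $|k_i|$. Commute $A_i$ to the right or to the left end of $\la A_1\cdots A_N\ra$, according to which norm in \eqref{decay} is smaller, and apply the Cauchy--Schwarz inequality. By \eqref{holder}, the other operators contribute at most a fixed power of $1+|k_i|$. So the Fourier transform decreases faster than any power of $\max_i|k_i|$, with constants independent of the $U_i$. Fourier inversion bounds every derivative of $\Gamma$ at the origin, which proves the lemma.
\end{appendix}

\begin{thebibliography}{99}

\bibitem{NNT} M.~Nozaki, T.~Numasawa and T.~Takayanagi, ``Quantum entanglement of local operators in conformal field theories,'' Phys.\ Rev.\ Lett.\ {\bf 112} (2014) 111602 [arXiv:1401.0539].

\bibitem{He} S.~He, T.~Numasawa, T.~Takayanagi and K.~Watanabe, ``Quantum dimension as entanglement entropy in two dimensional conformal field theories,'' Phys.\ Rev.\ D {\bf 90} (2014) 041701 [arXiv:1403.0702].

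\bibitem{CV} P.~Caputa and A.~Veliz-Osorio, ``Entanglement constant for conformal families,'' arXiv:1507.00582.

\bibitem{Chen} B.~Chen, W.-Z.~Guo, S.~He and J.-q.~Wu, ``Entanglement entropy for descendent local operators in 2D CFTs,'' arXiv:1507.01157.

\bibitem{GHL} W.-Z.~Guo, S.~He and Z.-X.~Luo, ``Entanglement entropy in (1+1)D CFTs with multiple local excitations,'' arXiv:1802.08815.

\bibitem{CNT} P.~Caputa, M.~Nozaki and T.~Takayanagi, ``Entanglement of local operators in large-N conformal field theories,'' PTEP {\bf 2014} 093B06 [arXiv:1405.5946].

\bibitem{KT} Y.~Kusuki and T.~Takayanagi, ``Renyi entropy for local quenches in 2D CFTs from numerical conformal blocks,'' arXiv:1711.09913.

\bibitem{CKTW} P.~Caputa, Y.~Kusuki, T.~Takayanagi and K.~Watanabe, ``Evolution of entanglement entropy in orbifold CFTs,'' arXiv:1701.03110.

\bibitem{Kusuki} Y.~Kusuki, ``Light cone bootstrap in general 2D CFTs and entanglement from light cone singularity,'' arXiv:1810.01335.

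\bibitem{KM} Y.~Kusuki and M.~Miyaji, ``Entanglement entropy, OTOC and bootstrap in 2D CFTs from Regge and light cone limits of multi-point conformal block,'' arXiv:1905.02191.

\bibitem{PQR} S.~Pal, J.~Qiao and S.~Rychkov, ``Twist accumulation in conformal field theory. A rigorous approach to the lightcone bootstrap,'' arXiv:2212.04893.

\bibitem{ABGH} C.~T.~Asplund, A.~Bernamonti, F.~Galli and T.~Hartman, ``Entanglement scrambling in 2d conformal field theory,'' arXiv:1506.03772.

\bibitem{LM} M.~L\"uscher and G.~Mack, ``Global conformal invariance in quantum field theory,'' Commun.\ Math.\ Phys.\ {\bf 41} (1975) 203.

\bibitem{FHL} I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, ``On axiomatic approaches to vertex operator algebras and modules,'' Mem.\ Amer.\ Math.\ Soc.\ {\bf 104} (1993), no.\ 494.

\bibitem{MS} G.~Moore and N.~Seiberg, ``Naturality in conformal field theory,'' Nucl.\ Phys.\ B {\bf 313} (1989) 16.

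\bibitem{Rehren} K.-H.~Rehren, ``Chiral observables and modular invariants,'' Commun.\ Math.\ Phys.\ {\bf 208} (2000) 689.

\bibitem{CGMP} S.~Collier, Y.~Gobeil, H.~Maxfield and E.~Perlmutter, ``Quantum Regge trajectories and the Virasoro analytic bootstrap,'' arXiv:1811.05710.

\bibitem{AEKMS} L.~F.~Alday, B.~Eden, G.~P.~Korchemsky, J.~Maldacena and E.~Sokatchev, ``From correlation functions to Wilson loops,'' arXiv:1007.3243.

\bibitem{LR} R.~Longo and J.~E.~Roberts, ``A theory of dimension,'' K-Theory {\bf 11} (1997) 103.

\bibitem{Gaberdiel} M.~Gaberdiel, ``A general transformation formula for conformal fields,'' Phys.\ Lett.\ B {\bf 325} (1994) 366 [hep-th/9401166].

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, ``Phase transitions and reflection positivity. I. General theory and long range lattice models,'' Commun.\ Math.\ Phys.\ {\bf 62} (1978) 1.

\bibitem{CL} C.-M.~Chang and Y.-H.~Lin, ``Lorentzian dynamics and factorization beyond rationality,'' arXiv:2012.01429.

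\bibitem{Jones} V.~F.~R.~Jones, ``Index for subfactors,'' Invent.\ Math.\ {\bf 72} (1983) 1.

\end{thebibliography}
\end{document}
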